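\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroMain}{Theorem \ref{main}}
\newtheorem*{IntroVol}{Theorem \ref{volume}}
\newtheorem*{IntroGen}{Theorem \ref{general}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\vol}{\mathrm{vol}}

\title{Cyclic surgery, simple knots, and sharp bounds\\ for non-integral boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper strengthens Dunfield's theorem on cyclic surgery and boundary slopes \cite{Dun} in two directions. The main result, Theorem~\ref{main}, concerns hyperbolic knots in $S^3$ of tunnel number one; conjecturally, every hyperbolic knot with a non-trivial cyclic surgery is of this kind. It shows that a cyclic surgery slope $r$ of such a knot always comes with a boundary slope $r\pm 1/n$, where $n\ge 2$. No smallness assumption is needed, and the resulting bound of $1/2$ on the distance from $r$ is optimal. The second result, Theorem~\ref{general}, removes the homological hypothesis from the general form of Dunfield's theorem.

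First, some background. Let $M$ be the exterior of a knot $K$ in a closed orientable 3-manifold, and identify slopes on $\partial M$ with $\mathbb Q\cup\{\infty\}$ so that the meridian is $\infty$. For knots in $S^3$, the longitude is $0$. A slope is \emph{cyclic} if filling along it gives a manifold with cyclic fundamental group. It is a \emph{boundary slope} if it is the slope of the boundary of an essential surface, meaning one which is orientable, incompressible, and not boundary parallel. The knot is \emph{small} if $M$ contains no closed essential surface, and has \emph{tunnel number one} if $M$ has Heegaard genus two.

A non-trivial cyclic slope $r$ of a hyperbolic knot in $S^3$ is an integer \cite{CGLS}. Answering a conjecture of Boyer and Zhang, Dunfield proved that if the knot is also small then it has a non-integral boundary slope in $(r-1,r+1)$. Later, Ishikawa, Mattman, and Shimokawa \cite{IMS} found strict boundary slopes near finite and Seifert slopes as well, and Mattman \cite{Mat} showed that $r$ is within $1/2$ of the interval spanned by the finite boundary slopes. As far as I know, neither the interval $(r-1,r+1)$ nor the smallness hypothesis has been improved. Smallness is a real restriction, since Baker \cite{Bak3} has found hyperbolic knots with lens space surgeries which are not small. I will prove:

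\begin{IntroMain}
Let $K$ be a hyperbolic knot in $S^3$ of tunnel number one, and let $r$ be a non-trivial cyclic slope of $K$. Then for some $n\ge2$ the exterior of $K$ contains a connected essential surface of genus $n-1$ with two boundary components, whose slope is $r+1/n$ or $r-1/n$. In particular, $K$ has a non-integral boundary slope in $[r-\frac12,r+\frac12]$.
\end{IntroMain}

The interval cannot be shortened. The $(-2,3,7)$ pretzel knot has tunnel number one and cyclic slopes $18$ and $19$, and its boundary slopes are $0$, $16$, $37/2$, and $20$ \cite{HO}. For most knots, though, one can do better. Corollary~\ref{third} replaces $1/2$ by $1/3$ unless $K$ is one of Eudave-Mu\~noz's knots with a half-integral toroidal surgery \cite{EM1}, and the interval shrinks to a point as the volume grows:

\begin{IntroVol}
There is a universal constant $C$ such that in Theorem~\ref{main} one can take $n\ge \vol(S^3\setminus K)/C$.
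\end{IntroVol}

I have not been able to drop the hypothesis on tunnel number. By work of Li, Moriah, and Pinsky \cite{LMP}, it holds exactly when $K$ satisfies the Berge Conjecture, which remains open (see \cite{SS} for its status). So Theorem~\ref{main} applies to every known hyperbolic knot in $S^3$ with a cyclic surgery, and the Berge Conjecture would make it apply to all of them. It says nothing about a counterexample to that conjecture.

The second result needs no assumption on tunnel number. Dunfield's theorem extends to knots in other manifolds with cyclic fundamental group provided that $H^1(M,\Z_2)=\Z_2$. This condition is used at a key step of his proof, and it is retained in \cite{IMS,Mat}. It turns out to be unnecessary:

\begin{IntroGen}
Let $K$ be a small hyperbolic knot in any closed orientable 3-manifold with cyclic fundamental group. If a non-trivial surgery of slope $r$ has finite cyclic fundamental group, then $K$ has a non-integral boundary slope in $(r-1,r+1)$.
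\end{IntroGen}

The proof of Theorem~\ref{general} uses character varieties, but that of Theorem~\ref{main} is a direct construction, which goes as follows. The core of the surgery is a simple knot in a lens space, and so is described by a flat torus with two marked points. A sequence of straight arcs between these points determines a surface in $M$. Its slope is given by the area of a polygon, and it is essential when the polygon is suitably concave. A Hirzebruch--Jung continued fraction supplies such a polygon for all but one family on Berge's list, and a small modification handles the last family. The surfaces come from the level positions of Cho, McCullough, and Seo \cite{CMS}, which go back to Eudave-Mu\~noz \cite{EM2}. They are analogues of the edge-path surfaces of Hatcher and Thurston \cite{HT}.

Section~\ref{simple} reviews simple knots and Berge's list, and Section~\ref{surfaces} constructs the surfaces. Theorems~\ref{main}, \ref{volume}, and \ref{general} are proved in Sections~\ref{mainsec}, \ref{volsec}, and \ref{gensec}.

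\section{Simple knots}\label{simple}

\subsection{Basics}

For $v=(x,y)$ and $v'=(x',y')$, write $v\wedge v'=xy'-yx'$. Given $p\ge2$ and an integer $k$ prime to $p$, set
\[
\Lambda=\{(x,y)\in\Z^2 : x+k^2y\equiv0 \bmod p\},\qquad \Gamma=(k,0)+\Lambda .
\]
The lattice $\Lambda$ has covolume $p$. So for each $f\in\Lambda$, the function $v\mapsto v\wedge f$ is constant modulo $p$ on $\Gamma$.

Let $T=\R^2/\Lambda$, and let $z,w\in T$ be the images of $\Lambda$ and $\Gamma$. The horizontal and vertical closed geodesics through $z$ have classes $(p,0)$ and $(0,p)$, and both pass through $w$. Attach solid tori $V_1$ and $V_2$ to the bottom and top of $T\times I$, so that the horizontal geodesic bounds a disc in $V_1$ and the vertical one bounds a disc in $V_2$. This gives a lens space of order $p$. The \emph{simple knot} $K(p,k)$ is the union of $\{z,w\}\times I$ with one arc in each of these discs. Up to homeomorphism it is unchanged by replacing $k$ with $\pm k^{\pm1}$ modulo $p$.

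\subsection{Berge's list}

Let $K$ and $r$ be as in Theorem~\ref{main}. By geometrization and Property~R, the surgery is a lens space and $r\neq0$. After taking a mirror image, $r=p>0$. The knot $K$ is doubly primitive \cite{LMP}, and each of its lens space surgeries comes from a doubly primitive position \cite[Theorem 10]{BDH}. The core of such a surgery is a simple knot \cite[Theorem 2]{Ber}, whose homology class is on Berge's list \cite[Theorem 1.2]{Gre}. In Rasmussen's form of the list \cite[Section 1.2]{Gre}, these results say:

\begin{Theorem}\label{list}
The core of the surgery is $K(p,k)$, where one of the following holds. Here $\epsilon=\pm1$, and $d$, $e$, $k$ are positive integers, except that $k$ may be negative in the last line.
\[
\begin{array}{lll}
\mathrm{III} & \pm p\equiv(2k-\epsilon)d \pmod{k^2}, & de=k+\epsilon,\ e\text{ odd};\\
\mathrm{IV} & \pm p\equiv(k-\epsilon)d \pmod{k^2}, & de=2k+\epsilon;\\
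\mathrm{V} & \pm p\equiv(k+\epsilon)d \pmod{k^2}, & de=k+\epsilon,\ d\text{ odd};\\
\mathrm{VII,\ VIII} & k^2+\epsilon(k+1)\equiv0\pmod p; &\\
\mathrm{IX,\ X} & 11p=2k^2+k+1, & k\equiv2,3\pmod{11}.
\end{array}
\]
\end{Theorem}

I have left out Berge's types I and II, which are torus knots and their cables. Since $K$ is hyperbolic, no $k$ describing the core satisfies
\begin{equation}\label{degenerate}
p=ik\pm1\quad\text{with}\quad \gcd(i,k)\le2 .
\end{equation}
In particular $k\not\equiv\pm1\pmod p$, and so $p>2$.

\subsection{Straight arcs}

For $v\in\Gamma$, the segment $[0,v]$ projects to a path in $T$ from $z$ to $w$, which I will also call $v$. Say that $v$ and $v'$ are \emph{disjoint} if they are embedded arcs which meet only at their endpoints.

\begin{Lemma}\label{triangle}
If $v,v'\in\Gamma$ are linearly independent and the closed triangle $(0,v,v')$ contains no other point of $\Gamma$, then $v$ and $v'$ are disjoint.
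\end{Lemma}

\begin{proof}
If $v$ is not embedded, the interior of $[0,v]$ contains a point of $\Gamma$ or a point $\lambda\in\Lambda$. In the second case it also contains $v-\lambda\in\Gamma$. So $v$ is embedded, and likewise $v'$. If their interiors meet, then $tv-t'v'\in\Lambda$ for some $t,t'\in(0,1)$. Then $q=tv+(1-t')v'$ and $v+v'-q$ are both in $\Gamma$, and one of them lies in the triangle.
\end{proof}

Suppose $c\in\Lambda$ is primitive and $v\wedge c\not\equiv0\pmod p$ on $\Gamma$. The closed geodesics through $z$ and $w$ in the direction $c$ cut $T$ into two cylinders. The $v\in\Gamma$ with $0<v\wedge c<p$ are embedded arcs crossing one cylinder, and those with $-p<v\wedge c<0$ cross the other.

\section{Surfaces associated to paths}\label{surfaces}

\subsection{The construction}\label{construction}

A \emph{path} is a sequence $v_0,\dots,v_n$ in $\Gamma$ where $v_0$ is horizontal, $v_n$ is vertical, and consecutive terms are disjoint. Write $v_i=(x_i,y_i)$, and set
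\[
N=\sum_{i=1}^n v_{i-1}\wedge v_i .
\]

Let $T^\circ$ be $T$ minus small open discs about $z$ and $w$. Then
\[
M=E_1\cup \bigl(T^\circ\times[0,n+1]\bigr)\cup E_2,
\]
where $E_j$ is $V_j$ minus a neighborhood of the knot. Let $R_i\subset T^\circ$ be a thin rectangle about $v_i$, with consecutive rectangles disjoint. The arc $v_0$ and the arc of the knot in $V_1$ cobound a disc. A neighborhood of this disc in $E_1$ is a ball $W_1$ meeting $T^\circ\times\{0\}$ in $R_0$. Define $W_2\subset E_2$ in the same way using $v_n$.

Color $R_i\times[i,i+1]$ black for even $i$ and white for odd $i$, and give the rest of $T^\circ\times[i,i+1]$ the opposite color. Give $W_1$ the color of $R_0$ and $W_2$ the color of $R_n$, and give the rest of each $E_j$ the opposite color. Let $F$ be the surface separating black from white. It consists of the horizontal annuli
\[
A_i=(T^\circ\setminus(R_{i-1}\cup R_i))\times\{i\},\qquad 1\le i\le n,
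\]
two vertical bands over the long sides of each $R_i$, and two discs in each $E_j$. So $F$ is connected and orientable with $\chi(F)=2-2n$. The black part of $\partial M$ is an annulus running once along $K(p,k)$. Hence $F$ has two boundary components and genus $n-1$, and its slope has distance one from the slope $p$.

\subsection{The boundary slope}

\begin{Lemma}\label{slope}
If $|N|=mp+s$ with $m\ge1$ and $s=\pm1$, then $F$ has slope $p+s/m$.
\end{Lemma}

\begin{proof}
Let $c_i$ be the core of $A_i$, oriented to have class $v_i-v_{i-1}$. Cutting $F$ along all the $c_i$ leaves two planar surfaces. Each is bounded by the $c_i$ and one component $\gamma$ of $\partial F$, and so $\gamma$ is homologous in $F$ to $\sum c_i$. If $+$ denotes pushing off $F$, then in the lens space
\[
\lk(\gamma,\gamma^+)=\sum_{i,j}\lk(c_i,c_j^+).
\]

Take a curve of class $(x,y)$ on one level torus and a curve of class $(x',y')$ on a higher one. We have $p(x,y)=x(p,0)+y(0,p)$, where the first term bounds in $V_1$ and the second in $V_2$. So the linking number of the two curves is $yx'/p$, up to a universal sign. Since $y_0=x_n=0$, we get
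\[
\pm p\,\lk(\gamma,\gamma^+)=\sum_{j=1}^n(x_j-x_{j-1})(y_j+y_{j-1})=-N .
\]
On the other hand, $\lk(\gamma,\gamma^+)$ is the linking number of $\gamma$ with $K(p,k)$. Computing with a Seifert surface for $K$ shows that $p\,|\lk(\gamma,\gamma^+)|$ is the distance from $\gamma$ to the slope $0$. The slope of $\gamma$ is $(pt+1)/t$ for some $t\in\Z$, so $|pt+1|=mp+s$. As $p>2$, this forces $t=sm$.
\end{proof}

For example, $(5,0),(2,3),(0,11)$ is a path for $K(18,5)$ with $N=37$. It gives the slope $37/2$ of the $(-2,3,7)$ pretzel knot.

\subsection{Incompressibility}\label{incompressibility}

Cut the two sides of $F$ along the rectangles $R_i\times\{i+\frac12\}$. This leaves two balls, containing $W_1$ and $W_2$, and pieces $Y_0,\dots,Y_n$, where $Y_i$ contains $(T^\circ\setminus R_i)\times[i,i+1]$. In the boundary of each piece, the copies of the rectangles and the remains of $\partial M$ form an annulus. Call its core $\kappa$. The rest of the boundary lies in $F$. Say that a piece is \emph{good} if it has no essential disc meeting $\kappa$ in fewer than two points.

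\begin{Lemma}\label{essential}
If every piece is good and $n\ge2$, then $F$ is essential.
\end{Lemma}

\begin{proof}
Suppose $D$ is a compressing disc for $F$, chosen to meet the rectangles minimally. Each rectangle has two sides on $F$. Surgery on $D$ removes circles of intersection, and also arcs with both ends on the same side. So every arc of intersection joins the two sides. If there is such an arc, an outermost one cuts from $D$ a disc in some piece which meets $\kappa$ exactly once. This is impossible.

So $D$ lies in one piece $Y$ and misses $\kappa$. This piece is not a ball, as there the two components of $F\cap Y$ are discs. Since $Y$ is good, $\partial D$ bounds a disc in $\partial Y$, and this disc must contain $\kappa$. But then a meridian disc of the handlebody $Y$ can be chosen to miss $\kappa$, a contradiction. Finally, $F$ is not boundary parallel because $\chi(F)<0$.
\end{proof}

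The balls are good. The piece $Y_0$ is a solid torus in which $\kappa$ is homotopic to $v_1v_0^{-1}$, and so $Y_0$ is good if $|y_1|\ge2$. Likewise $Y_n$ is good if $|x_{n-1}|\ge2$. A genus two handlebody is good if $\kappa$ is not a power of a primitive element of its fundamental group. This applies to the other pieces:

\begin{Lemma}\label{concave}
Let $0<i<n$, and set $c=v_{i+1}-v_i$ and $c'=v_i-v_{i-1}$. If
\[
v_{i-1}\wedge v_i>0,\qquad v_i\wedge v_{i+1}>0,\qquad c'\wedge c\le0,
\]
then $Y_i$ is good. By reflection, the same holds with all three inequalities reversed.
\end{Lemma}

\begin{proof}
The piece $Y_i$ is a thickening of the once-punctured torus $T\setminus v_i$, whose preimage in $\R^2$ is the complement of the slits $S_\lambda=\lambda+[0,v_i]$, $\lambda\in\Lambda$. The curve $\kappa$ is $v_{i+1}v_{i-1}^{-1}$, and has class $\ell=c+c'$. It lifts to the zigzag
\[
\dots,\ 0,\ v_{i+1},\ \ell,\ v_{i+1}+\ell,\ \dots,
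\]
pushed off the tips of the slits at its vertices. The function $q\mapsto v_i\wedge q$ increases strictly along the zigzag, so every line parallel to $v_i$ crosses it once. Call the side toward which $v_i$ points the \emph{front}. The slit $S_0$ starts at the vertex $0$, so it is in front. The slit $S_c$ ends at the vertex $v_{i+1}$, so it is behind.

Suppose $\kappa$ is a power of a primitive element. Primitive elements in a once-punctured torus are represented by simple closed curves, so $\kappa$ is homotopic to a multiple of a simple closed curve $g$. The homotopy lifts to a bounded homotopy avoiding the slits. Thus some lift $\tilde g$ has $S_0$ in front and $S_c$ behind.

The lifts of $g$ are disjoint lines in the direction $\ell$, and $\ell\wedge v_i<0$. So translation by any $\lambda\in\Lambda$ with $\ell\wedge\lambda\le0$ carries the front of $\tilde g$ into itself. Since $\ell\wedge c=c'\wedge c\le0$, the slit $S_c=S_0+c$ is in front, a contradiction.
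\end{proof}

\section{Boundary slopes near a cyclic slope}\label{mainsec}

\begin{Theorem}\label{main}
Let $K$ be a hyperbolic knot in $S^3$ of tunnel number one, and let $r$ be a non-trivial cyclic slope of $K$. Then for some $n\ge2$ the exterior of $K$ contains a connected essential surface of genus $n-1$ with two boundary components, whose slope is $r+1/n$ or $r-1/n$.
\end{Theorem}

As in Section~\ref{simple}, take $r=p>0$. The theorem will follow from two lemmas. The first covers most of Berge's list at once.

\begin{Lemma}\label{apex}
Suppose the core of the surgery is $K(p,a)$, and that
\[
ep=ha^2+\eta a-s,\qquad \gcd(e,\,h,\,a-\eta s)=1,
\]
for integers $e\ge2$, $h\ge1$ and signs $\eta,s=\pm1$. Assume that either
\begin{itemize}
\item[(i)] $\eta s=-1$ and $a\ge2e-1$, or
\item[(ii)] $\eta s=1$, $h\ge2$, and $2a\ge3e$.
\end{itemize}
Then the conclusion of Theorem~\ref{main} holds, with slope $p+s/n$.
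\end{Lemma}

\begin{Lemma}\label{typeV}
Suppose the core of the surgery is $K(p,k)$, where $de=k+\epsilon$ with $d\ge3$ odd and $e\ge2$, and $\sigma p\equiv(k+\epsilon)d\pmod{k^2}$ for a sign $\sigma$. Then the conclusion of Theorem~\ref{main} holds, with $n=e$ and slope $p+\sigma/e$.
\end{Lemma}

I will first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
Go through the cases of Theorem~\ref{list}. In types III, IV, and V, either of $d=1$ and $e=1$ leads to (\ref{degenerate}), so $d,e\ge2$ there.

\emph{Type V.} This is Lemma~\ref{typeV}.

\emph{Types VII and VIII.} The other root $-\epsilon-k$ of the congruence is $\pm k^{-1}$, so it gives the same knot. Hence we can choose a root $a\ge1$ with $p\ge2a+\epsilon$. Write $ep=a^2+\epsilon(a+1)$. Then $e\ge1$, and $e=1$ gives (\ref{degenerate}). Also
\[
2e\le\frac{2(a^2+\epsilon a+\epsilon)}{2a+\epsilon}\le a+1 .
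\]
So Lemma~\ref{apex}(i) applies with $h=1$, $\eta=\epsilon$, and $s=-\epsilon$.

\emph{Types III and IV.} Multiplying the congruence by $e$ gives $\pm ep\equiv\epsilon k-1$ in type III and $\pm ep\equiv-\epsilon k-1$ in type IV, modulo $k^2$. So $ep=hk^2+\eta k-s$ with $h\ge0$, where $\eta s=\epsilon$ in type III and $\eta s=-\epsilon$ in type IV. If $h=0$ then $k\equiv\pm1\pmod p$, which is excluded. If $h=1$ then $k$ or $-k$ is of type VII or VIII. So assume $h\ge2$.

In type III, $e$ is odd and divides $k+\epsilon$, so it is prime to $k-\epsilon$. Also $k\ge2e-1$, and Lemma~\ref{apex} applies with $a=k$ for either sign of $\epsilon$.

In type IV, $d$ and $e$ are odd, and $e$ is prime to $k+\epsilon$. If $\epsilon=-1$ then $2k>3e$ and Lemma~\ref{apex}(ii) applies. If $\epsilon=1$ and $d\ge5$ then $k\ge2e-1$ and Lemma~\ref{apex}(i) applies. If $\epsilon=1$ and $d=3$, then $3$ divides $k-1$ and $\pm p\equiv3(k-1)$, so the knot is of type V.

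\emph{Types IX and X.} Take $a=|k|$, $e=11$, $h=2$, $s=-1$, and let $\eta$ be the sign of $k$. Lemma~\ref{apex} applies if $k\ge21$ or $k\le-17$. The remaining pairs $(p,k)$ are
\[
(1,2),\quad(2,3),\quad(11,-8),\quad(14,-9),\quad(32,13),\quad(37,14).
\]
The first two have $p\le2$. The next two are $K(11,3)$ and $K(14,5)$, which satisfy (\ref{degenerate}). The last two are $K(32,5)$ and $K(37,8)$. Lemma~\ref{apex}(ii) applies to these, because $3\cdot32=4\cdot5^2-5+1$ and $5\cdot37=3\cdot8^2-8+1$.
\end{proof}

Now for the lemmas.

\begin{proof}[Proof of Lemma~\ref{apex}]
Set $b=ha+\eta$ and $\omega=\eta s$, so that $ab-s=ep$. In both cases $a>e$. Thus $b\ge e$, and in fact $b>e$ as $b$ is prime to $e$. Also $p\ge b+(b-1)/e$, so $p\ge b+1\ge ha$.

After reflecting the plane if $s=-1$, we have
\[
\Gamma=\{(x,y): bx+ay\equiv s\bmod p\}.
\]
This contains $(a,0)$, $(0,b)$, and $u=(\omega,-\omega h)$. Consider the vectors
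\[
f=(a,0)-u=(a-\omega,\omega h),\qquad f'=(0,b)-u=(-\omega,b+\omega h)
\]
of $\Lambda$. They satisfy $f\wedge f'=ep$. The vector $f'$ is primitive. So is $f$, since if $f$ is $g$ times an element of $\Lambda$, then $g$ divides $a-\omega$, $h$, and $e$.

Take the convex hull of the non-zero points of $\Lambda$ in the cone spanned by $f$ and $f'$. Let $f=f_0,\dots,f_n=f'$ be the lattice points on its bounded edges, in order. It is standard \cite[Section 2.6]{Ful} that the $f_i$ lie in the triangle $(0,f,f')$, and that
\[
f_{i-1}\wedge f_i=p,\qquad f_{i-1}+f_{i+1}=m_if_i\quad\text{with } m_i\ge2 .
\]
Since $e\ge2$, we have $n\ge2$. Put $v_i=u+f_i$. I will show that this is a path with all pieces good. Note first that it is concave:
\begin{equation}\label{turn}
(v_i-v_{i-1})\wedge(v_{i+1}-v_i)=(2-m_i)p\le0 .
\end{equation}

Next consider its ends. We have $f_1=(qf+f')/e$ and $f_{n-1}=(f+q'f')/e$ with $1\le q,q'\le e-1$. So
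\[
y_1=\frac{b-\omega h(e-1-q)}{e},\qquad x_{n-1}=\frac{a+\omega(e-1-q')}{e}.
\]
In case (i), $ey_1\ge b>e$ and $ex_{n-1}\ge a-e+2>e$. In case (ii), $ex_{n-1}\ge a>e$ and $ey_1\ge h(a-e+2)-1\ge e+3$. Either way,
\begin{equation}\label{ends}
y_1\ge2\quad\text{and}\quad x_{n-1}\ge2 .
\end{equation}

The edges $v_i-v_{i-1}$ turn clockwise through a total angle less than $\pi$, and their sum is $(-a,b)$. By (\ref{ends}), the first points upward and the last points to the left. So they all point up and to the left. Hence the $v_i$ lie in the closed first quadrant, and $v_{i-1}\wedge v_i>0$. The triangles $(0,v_{i-1},v_i)$ therefore tile the polygon $\Pi=(0,v_0,\dots,v_n)$.

I claim that the $v_i$ are the only points of $\Gamma$ in $\Pi$. The oriented boundary of $\Pi$ is the sum of those of the polygon $(u,v_0,\dots,v_n)$ and the triangles $(0,v_0,u)$ and $(0,u,v_n)$. So $\Pi$ is contained in the union of these three.

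The polygon is a union of triangles $(u,v_{i-1},v_i)$ of area $p/2$, so it meets $\Gamma$ only in $u$ and the $v_i$. On the first triangle, $v\wedge f$ runs from $0$ at the origin to $\omega ha$ on the side $[u,v_0]$. As $ha\le p$, all points of $\Gamma$ in this triangle lie on that side, and so they are $u$ and $v_0$. The second triangle is the same, using $|v_n\wedge f'|=b<p$. Since $u$ is not in the first quadrant, the claim follows.

By Lemma~\ref{triangle}, $v_0,\dots,v_n$ is a path. Its pieces are good by (\ref{turn}), (\ref{ends}), and Lemma~\ref{concave}, so $F$ is essential by Lemma~\ref{essential}. Finally,
\[
N=np+u\wedge(v_n-v_0)=np+\omega(b-ha)=np+s,
\]
and Lemma~\ref{slope} gives the slope.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{typeV}]
Set $\rho=(k+\epsilon)d$ and write $P=\sigma p=\rho+mk^2$. We have $k\ge5$. Both $\rho$ and $k^2-\rho$ exceed $k$, so $p>k$.

I will work in the affine coordinates $(x,j)$, where $j=(x+k^2y-k)/P$. These multiply wedge products by $k^2/P$. In them,
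\[
\Gamma=\{(x,j)\in\Z^2: x\equiv k+\rho j\bmod k^2\},
\]
the lattice $\Lambda$ has covolume $k^2$, and the origin is $O=(0,-\delta)$, where $\delta=k/P$ satisfies $|\delta|<1$. Using $e\rho\equiv2\epsilon k+1\pmod{k^2}$, one checks that $\Lambda$ contains
\[
f=(-d,\ k-\epsilon)\quad\text{and}\quad c=\Bigl(\frac{d-\epsilon}2,\ ke-\frac{e(d+\epsilon)}2+\epsilon\Bigr).
\]
They form a basis, as $c\wedge f=k^2$. Put $c'=c-f$, and define points of $\Gamma$ by
\[
v_i=(k,0)+if\quad(0\le i\le e-1),\qquad v_e=(0,-ke),\qquad v'=v_e+f .
\]
Then $v_0$ is horizontal, $v_e$ is vertical, and
\begin{equation}\label{relations}
v_{e-1}-v_e=2c,\qquad v_{e-1}-v'=c+c',\qquad v_{e-2}-v'=2c' .
\end{equation}

\emph{Step 1: Consecutive terms of $v_0,\dots,v_{e-1}$ are disjoint.} On these points, the function $(q-O)\wedge f$ equals $k^2-\epsilon k+\delta d>0$. If $\epsilon=1$ this is less than $k^2$, so the triangle $(O,v_0,v_{e-1})$ contains no other point of $\Gamma$. If $\epsilon=-1$, any other point of $\Gamma$ in the triangle has value $k+\delta d<2k$, and hence has $0<x<2$. But the points with this value are $v_{e-1}-c+\Z f$, and they have $x\equiv(d+1)/2\not\equiv1\pmod d$. So Lemma~\ref{triangle} applies in both cases.

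\emph{Step 2: The last arcs.} Write $v_{e-1}-O=\alpha c+\beta c'$. With $H=ke-\delta$, we have $v_{e-1}-O=(0,-H)+2c$, and so
\[
\beta=\frac{H(d-\epsilon)}{2k^2},\qquad \alpha=2-\frac{H(3d-\epsilon)}{2k^2}.
\]
Since $2\le e\le(k+\epsilon)/3$, the number $e(d-\epsilon)/2$ lies in $[k/3,2k/3]$, and $e(3d-\epsilon)/2$ lies in $[4k/3,5k/3]$. Also $H/(ek)$ lies in $(0.9,1.1)$. Therefore $0<\alpha,\beta<1$.

By (\ref{relations}), it follows that $v_{e-1}$ and $v_e$ cross one cylinder $U$ in the direction $c$, and that $v'$ crosses the other cylinder $U'$. Similarly, $v_{e-2}$ and $v'$ cross one cylinder $U''$ in the direction $c'$, and $v_{e-1}$ crosses the other. The four geodesics bounding these cylinders cut $T$ into four parallelograms. The one with diagonal $v'$ is $U'\cap U''$, and the one with diagonal $v_{e-1}$ is the complement of $U'\cup U''$. So $T\setminus v_{e-1}$ deformation retracts to $U'\cup U''$, and its fundamental group is free on the cores of $U'$ and $U''$.

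In particular, $v_0,\dots,v_{e-1},v',v_e$ is a path. In the new coordinates, its sum of wedge products about $O$ is
\[
(e-1)(k^2-\epsilon k+\delta d)+2k^2(1-\beta)=ek^2+\delta k .
\]
So $N=eP+1$, and its surface has slope $p+\sigma/e$ by Lemma~\ref{slope}.

\emph{Step 3: The surface.} Modify the coloring for this path in the slab belonging to $v'$. There, give all of $U'$ the color that the rectangle about $v'$ had, and give $U$ the other color. Thus $U$ has the same color as the rectangles $R_{e-1}$ and $R_e$ about $v_{e-1}$ and $v_e$. Let $F$ be the new surface separating black from white.

The coloring of $\partial M$ changes only by an isotopy, so $F$ still has two boundary components of slope $p+\sigma/e$. The part of $F$ between the slabs of $v_{e-1}$ and $v_e$ is now a single annulus, made of two horizontal discs and two vertical bands. So $F$ is connected of genus $e-1$.

\emph{Step 4: The pieces.} Cut along the rectangles $R_0,\dots,R_e$ as in Section~\ref{incompressibility}. The proof of Lemma~\ref{essential} applies unchanged, so it remains to see that the pieces are good handlebodies. Besides the two balls, they are $Y_0,\dots,Y_{e-2}$ and two new pieces.

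The pieces $Y_1,\dots,Y_{e-2}$ are good by Lemma~\ref{concave}, since $v_0,\dots,v_{e-1}$ are collinear. For $Y_0$, the original $y$-coordinate of $v_1$ is $d+m(k-\epsilon)$. As $k-\epsilon=de-2\epsilon$, this has absolute value at least $2$ unless $(\epsilon,d,e,m)=(1,3,2,-1)$. In that case the core is $K(7,5)=K(7,2)$, which satisfies (\ref{degenerate}).

The first new piece is the solid torus $U\times I$. In it $\kappa$ has class $v_{e-1}-v_e=2c$, so it is good.

The second is obtained by gluing $(T^\circ\setminus R_{e-1})\times I$ along $U'$ to a solid torus containing the core of $V_2$. By Step 2 it is a genus two handlebody, whose fundamental group is free on the core $g_1$ of $U''$ and the core $g_2$ of $V_2$. Here
\[
\kappa=(v_{e-2}\,v'^{-1})(v'\,v_e^{-1}).
\]
The first loop lies in $U''$ and has class $2c'$. The second lies in the solid torus and has class $f$, whose $x$-coordinate is $-d$. So $\kappa=g_1^{\pm2}g_2^{\pm d}$. Killing this element gives a non-trivial torus knot group, which is not the free product of $\Z$ with a cyclic group. Hence $\kappa$ is not a power of a primitive element, and this piece is good too.
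\end{proof}

\begin{Corollary}\label{third}
In Theorem~\ref{main}, surgery along the slope $r\pm1/n$ of the surface gives a Haken manifold. If $K$ is not an Eudave-Mu\~noz knot, then $n\ge3$.
\end{Corollary}

\begin{proof}
Each side of $F$ is a union of handlebodies along discs, and so is a handlebody. The filling adds a 2-handle to each side, along a curve whose complement $F$ is incompressible. By Jaco's handle addition lemma \cite{Jac}, both resulting manifolds are irreducible with incompressible boundary, which has genus $n-1$. If $n=2$, then $K$ has a non-integral toroidal surgery. Gordon and Luecke \cite{GL} showed that the only hyperbolic knots with such a surgery are those of \cite{EM1}.
\end{proof}

\section{Volume and the genus of the surface}\label{volsec}

Baker \cite{Bak1} showed that the knots of Theorem~\ref{main} have unbounded volume. The next theorem shows that for those of large volume, the boundary slope found above is very close to $r$. The idea of drilling out a sequence of pants decompositions is taken from Agol \cite{Agol}.

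\begin{Theorem}\label{volume}
There is a universal constant $C$ such that in Theorem~\ref{main} one can take $n\ge\vol(S^3\setminus K)/C$.
\end{Theorem}

\begin{proof}
Outside types VII and VIII, the volume is at most that of the minimally twisted five chain link \cite{Bak2}, and there is nothing to prove. So suppose the surface comes from Lemma~\ref{apex} with $h=1$, and keep the notation of its proof.

For $0\le i\le n$, take the curve in $T^\circ$ which encircles $v_i$, together with the simple closed curve of class $f_i$ in $T^\circ\setminus R_i$. These cut $T^\circ$ into two pairs of pants. Let $M'$ be obtained from $M$ by drilling out both curves at level $i+\frac12$, for every $i$. The pairs of pants cut $M'$ into $n$ middle blocks and two end blocks.

The middle blocks are all homeomorphic, preserving the pants. Indeed, $v_{i-1}\cup v_i$ is a non-separating simple closed curve of class $c=f_i-f_{i-1}$, and $f_{i-1}\wedge c=p$. So a homeomorphism of $T^\circ$ takes the two arcs to a standard pair, and twisting along a parallel copy of $c$ then makes the classes $f_{i-1}$ and $f_i=f_{i-1}+c$ standard. Simple closed curves in a once-punctured torus are determined by their classes, so the whole configuration is standard.

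The end blocks are also standard. As $h=1$, the class $f_0$ has $y$-coordinate $\pm1$, so it is a longitude of $V_1$. Any two longitudes missing $v_0$ differ by twisting along a meridian disc which misses $W_1$. Likewise $f_n$ has $x$-coordinate $\pm1$ and is a longitude of $V_2$.

Up to isotopy there are only finitely many ways to glue two pairs of pants. So $M'$ has a triangulation with at most $C'n$ tetrahedra, for a universal $C'$, and this bounds its relative Gromov norm. The Gromov norm does not increase under Dehn filling, and for $M$ it is proportional to the volume \cite[Section 6.5]{Thu}.
\end{proof}

\section{Knots in other manifolds}\label{gensec}

\begin{Theorem}\label{general}
Let $K$ be a small hyperbolic knot in any closed orientable 3-manifold with cyclic fundamental group. If a non-trivial surgery of slope $r$ has finite cyclic fundamental group, then $K$ has a non-integral boundary slope in $(r-1,r+1)$.
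\end{Theorem}

This follows from the next result, which is Theorem 4.2 of \cite{Dun} without the hypothesis $H^1(M,\Z_2)=\Z_2$.

\begin{Theorem}\label{realgeneral}
Let $M$ be an orientable finite-volume hyperbolic 3-manifold with one cusp. Let $(\mu,\beta)$ be a basis of $H_1(\partial M,\Z)$ such that filling along $\beta$ gives a cyclic fundamental group. Then some class $i\mu+j\beta$ with $|i|<|j|$ is a boundary slope.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{general}]
By the Cyclic Surgery Theorem, the meridian $\mu$ and the class $\beta$ of slope $r$ form a basis. So $r$ is an integer, and Theorem~\ref{realgeneral} gives a boundary slope in $(r-1,r+1)$. If $r$ were a boundary slope, then by \cite[Theorem 2.0.3]{CGLS} either $K$ would not be small, or the filling would be Haken, a sum of two lens spaces, or $S^1\times S^2$. None of these is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realgeneral}]
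Let $\tilde X_0$ be a component of the $\mathrm{SL}_2\C$ character variety containing a discrete faithful character, and let $X_0$ be its image in the $\mathrm{PSL}_2\C$ character variety. I will use three facts, none of which involves $H^1(M,\Z_2)$.
\begin{itemize}
\item[(a)] If the theorem fails, the eigenvalues $(m,b)$ of $(\mu,\beta)$ on $\tilde X_0$ sweep out the irreducible curve $D$ given by $m-1/m=\tau(b-1/b)$, for some constant $\tau\ne0,\pm1$ \cite[Lemmas 4.4 and 4.6]{Dun}.
\item[(b)] Restriction to $\partial M$ maps $X_0$ birationally onto its image \cite[Theorem 3.1]{Dun}.
\item[(c)] Suppose $\tr_\mu$ has a simple pole at an ideal point $y$ of $\tilde X_0$, and $\tr_\gamma$ is finite there, where $(\mu,\gamma)$ is a basis. Then $y$ has an associated surface with two boundary components \cite[Section 2.3]{Dun}, and so the eigenvalues of $\gamma$ at $y$ are $\pm1$ \cite[Section 5.7]{CCGLS}.
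\end{itemize}
Dunfield uses the homological hypothesis to find a simple pole as in (c). A ramification argument does this in general.

Suppose the theorem fails. The closure of $D$ is smooth at $(0,0)$, and $m$ is a local parameter there. The involution $(m,b)\mapsto(-m,-b)$ preserves $D$, fixes $(0,0)$, and does not change the $\mathrm{PSL}_2\C$ character of $\partial M$. By (b), the function field $\C(X_0)$ is therefore a subfield of $\C(D)$ consisting of invariant functions. All of these have even order at $(0,0)$, and $\tr_\mu^2=(m+1/m)^2$ has order $-2$. So $\tr_\mu^2$ has a simple pole at the corresponding ideal point $x$ of $X_0$.

The field $\C(\tilde X_0)$ is generated by trace functions, whose squares lie in $\C(X_0)$. The completion $\C((t))$ of $\C(X_0)$ at $x$ has only one quadratic extension. Hence an ideal point $y$ of $\tilde X_0$ over $x$ has ramification index at most $2$. So $\tr_\mu^2$ has a pole of order at most $2$ at $y$, which means that $\tr_\mu$ has a simple pole.

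By (a), $\tr_\beta$ also has a pole at $y$, and $\tr_\mu^2/\tr_\beta^2$ takes the value $\tau^2$ there. So for one of the classes $\gamma=\mu\pm\beta$, the trace is finite at $y$ and the squares of the eigenvalues are $\tau^{\pm2}$. As $\tau^2\neq1$, this contradicts (c).
\end{proof}

\end{document}
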